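# Separable counterexamples to the Scarborough–Stone problem from $\mathfrak c\le\aleph_2$ and from Martin's axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a separable, zero-dimensional, sequentially compact space with a power that is not countably compact, assuming any one of $\mathfrak b=\mathfrak c$, $\mathfrak b=\mathfrak s=\omega_1$, and $\mathfrak b<\operatorname{cf}(\mathfrak s)$. In particular, such a space exists under Martin's axiom, which answers a question of Corral, Dow and Szeptycki. It also exists whenever $\mathfrak c\le\aleph_2$. Hence a positive answer to the Scarborough–Stone problem, even for separable spaces, requires $\mathfrak c\ge\aleph_3$.

## 1. Introduction

Let $\omega^*$ be the set of free ultrafilters on $\omega$. For $p\in\omega^*$, a space is *$p$-compact* if every sequence in it has a $p$-limit. If $X$ is not $p$-compact for any $p$, then $X^{2^{\mathfrak c}}$ is not countably compact: take one witnessing sequence for each $p$ and form their diagonal.

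Scarborough and Stone [11] asked whether every product of sequentially compact spaces is countably compact; see [13] for a survey. Nyikos and Vaughan [9] gave a Hausdorff counterexample in ZFC. For regular spaces, counterexamples were known under each of these hypotheses:

- CH (Rajagopalan and Woods [10]), and more generally $\mathfrak b=\mathfrak c$ (van Douwen [5]);
- every free ultrafilter contains a tower (Nyikos and Vaughan [8]);
- the guessing principle $\diamondsuit(\mathfrak s)$ (Gaspar-Arreola, Hernández-Hernández and Hrušák [7]).

Corral, Dow and Szeptycki [4] asked whether all powers of a single *separable* sequentially compact space must be countably compact. Their Theorem 3.1 gives a counterexample of size $\mathfrak c$ under the following hypothesis, which holds in the Miller model.

> **(H)** There is a family of $\mathfrak c$ many P-points of character $\omega_1$ that contains a finite-to-one image of every free ultrafilter.

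In the other direction, they consider the principle $(*)$: there is no tree $\pi$-base for $\omega^*$ of height less than $\mathfrak c$, and every one of height $\mathfrak c$ has a cofinal branch. Their Theorem 2.2 says that under $(*)$ every sequentially compact space of size at most $\mathfrak c$ is $p$-compact for some $p$. They ask whether MA or PFA gives a positive answer for all separable spaces (Question 4). They also ask whether $(*)$ is consistent with all separable sequentially compact spaces having size at most $\mathfrak c$ (Question 5).

Call a nonempty space **admissible** if it is Hausdorff, zero-dimensional, separable and sequentially compact. A free ultrafilter is a *$P_\kappa$-point* if every family of fewer than $\kappa$ of its members has a pseudointersection in it.

**Main Theorem.** *Assume one of the following.*

- *(a) $\mathfrak b=\mathfrak c$.*
- *(b) $\mathfrak b=\mathfrak s=\omega_1$.*
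- *(c) $\mathfrak b<\mathfrak s$, and either $\operatorname{cf}(\mathfrak s)\neq\mathfrak b$ or there is no $P_{\mathfrak b^+}$-point.*

*Then there is an admissible space $X$ that is not $p$-compact for any $p\in\omega^*$. In particular, $X^{2^{\mathfrak c}}$ is not countably compact.*

**Corollary.** *Such a space exists under each of the following hypotheses:*

1. *$\mathfrak c\le\aleph_2$;*
2. *MA, and hence PFA;*
3. *$\mathfrak b=\omega_1$ and $\mathfrak s$ is regular, which holds if $\mathfrak d=\omega_1$ or $\operatorname{non}(\mathcal M)=\omega_1$;*
4. *(H);*
5. *$(*)$, in which case the space has size greater than $\mathfrak c$.*

*Thus Questions 4 and 5 of [4] both have negative answers.*

*Proof.* If $\mathfrak b<\mathfrak c\le\aleph_2$, then $\mathfrak b=\omega_1$ and $\mathfrak s\in\{\omega_1,\omega_2\}$, so (b) or (c) holds. Item 3 also falls under (b) or (c). Both MA and $(*)$ imply $\mathfrak b=\mathfrak c$, and the size assertion follows from [4, Theorem 2.2].

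Finally, (H) gives $\mathfrak b\le\mathfrak u=\omega_1$. It also excludes $P_{\omega_2}$-points, since their finite-to-one images are $P_{\omega_2}$-points and cannot have character $\omega_1$. So (b) or (c) holds. ∎

The theorem thus extends [4, Theorem 3.1], apart from the bound on cardinality, which by item 5 cannot be kept. In case (a), the new feature compared with van Douwen's theorem is separability. To my knowledge, cases (b) and (c) and the corollary for $\mathfrak c\le\aleph_2$ are new even for the original Scarborough–Stone problem for regular spaces. We do not settle that problem in ZFC.

The main tools are two ZFC results: a lemma that embeds many spaces into one separable space (Section 3), and a trichotomy for ultrafilters (Section 4).

## 2. Preliminaries

We use standard facts on cardinal characteristics from [2, 5]. In particular:

- $\omega_1\le\mathfrak t\le\mathfrak h\le\min(\mathfrak b,\mathfrak s)$, and $\mathfrak h$ and $\mathfrak b$ are regular.
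- A product of fewer than $\mathfrak h$ sequentially compact spaces is sequentially compact.
- $2^\lambda$ is sequentially compact for $\lambda<\mathfrak s$.

"Almost all" means all but finitely many. A *tower* is a well-ordered $\subseteq^*$-decreasing sequence of infinite subsets of $\omega$ with no infinite pseudointersection. Its length has uncountable cofinality. The *sequential closure* of a set is its smallest sequentially closed superset. In a Hausdorff space, the sequential closure of a countable set has size at most $\mathfrak c$.

Fix an unbounded $\le^*$-increasing sequence $(f_\alpha)_{\alpha<\mathfrak b}$ of strictly increasing functions in $\omega^\omega$. If $\mathfrak b=\mathfrak c$, choose it to be dominating. It has the following property.

**(U)** *If $a_m,b_m\in\omega$ and $b_m\to\infty$, then for all sufficiently large $\alpha$ the set $\{m:a_m\le f_\alpha(b_m)\}$ is infinite. If $\mathfrak b=\mathfrak c$, it is cofinite for all sufficiently large $\alpha$.*

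To see this, let $i^+$ be the least value of $(b_m)$ that is at least $i$, and compare the $f_\alpha$ with the function $i\mapsto\max\{a_m:b_m=i^+\}$.

For $g:\omega\to\omega$ we abbreviate $\{n:g(n)=j\}$ to $\{g=j\}$, and similarly for other conditions. For $u\in\beta\omega$, let $g_*u$ be the image ultrafilter. Put $g(u)=j$ if $\{g=j\}\in u$, and $g(u)=\infty$ if there is no such $j$. A $p$-compact space is $g_*p$-compact, and its closed subspaces are $p$-compact.

For $\mathcal A\subseteq\mathcal P(\omega)$ and $u\in\beta\omega$, let $u|\mathcal A\in2^{\mathcal A}$ be the characteristic function of $u\cap\mathcal A$. Put
$$K(\mathcal A)=\{u|\mathcal A:u\in\beta\omega\},\qquad D(\mathcal A)=\{u|\mathcal A:u\text{ is principal}\}.$$
Then $K(\mathcal A)$ is compact and $D(\mathcal A)$ is dense in it. Let $X(\mathcal A)$ be the sequential closure of $D(\mathcal A)$.

A sequence $(u_m)$ in $\beta\omega$ *converges on* $\mathcal A$ if $(u_m|\mathcal A)$ converges. It then converges on the Boolean algebra $\langle\mathcal A\rangle$ generated by $\mathcal A$.

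Call $\mathcal A$ **tame** if $K(\mathcal A)$ is sequentially compact. Subfamilies and countable unions of tame families are tame, and so are families of size less than $\mathfrak s$.

Say that $\mathcal A$ **kills** $p$ if some sequentially compact subset of $K(\mathcal A)$ contains $D(\mathcal A)$ and omits $p|\mathcal A$. Such a subset is sequentially closed. Hence in this case $X(\mathcal A)$ is admissible and not $p$-compact.

Let $\mathcal N=\{\{n\}:n\in\omega\}$. The next lemma is the classical Franklin–Rajagopalan construction [6, 8].

**Lemma 2.1.** *If $p\in\omega^*$ contains a tower $\mathcal T$, then $\mathcal T\cup\mathcal N$ kills $p$. Every $P_{\mathfrak s}$-point contains a tower of length $\mathfrak s$.*

*Proof.* Write $\mathcal T=(T_\xi)$. We show that the traces of those ultrafilters that are principal or omit some $T_\xi$ form a sequentially compact set.

It suffices to consider a sequence $(u_m)$ of such ultrafilters that are either all free, or all principal and distinct. The sets $M_\xi=\{m:T_\xi\notin u_m\}$ are $\subseteq^*$-increasing, and one of them is infinite. Along the first infinite $M_\xi$, the sequence converges on $\mathcal T\cup\mathcal N$ to a point that omits $T_\xi$.

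For the second assertion, let $(S_\xi)_{\xi<\mathfrak s}$ be a splitting family. Recursively choose a $\subseteq^*$-decreasing sequence in the ultrafilter whose $\xi$-th term is not split by $S_\xi$. ∎

## 3. Embedding many spaces in one separable space

The first lemma is a Fedorchuk-style resolution. It generalizes the double arrow construction in [4].

**Lemma 3.1.** *Any family of at most $\mathfrak c$ admissible spaces embeds, as closed subspaces, into a single admissible space.*

*Proof.* Index the spaces as $X_r$ for $r\in2^\omega$. Let $d_r:\omega\to X_r$ list a dense set, taking each value infinitely often. Give $2^{\le\omega}$ its usual compact metrizable topology. For $s\in2^{\le\omega}\setminus\{r\}$, let $\Delta(s,r)$ be the length of the longest common initial segment of $s$ and $r$. This is a locally constant function of $s$.

Let $X=2^{<\omega}\cup\bigcup_r(\{r\}\times X_r)$, with the natural map $\pi:X\to2^{\le\omega}$. Define $\pi_r:X\to X_r$ by
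$$\pi_r(r,x)=x,\qquad \pi_r(z)=d_r(\Delta(\pi(z),r))\quad\text{if }\pi(z)\ne r.$$
Give $X$ the weakest topology making $\pi$ and all $\pi_r$ continuous. It is Hausdorff and zero-dimensional, and $\pi^{-1}(r)$ is a closed copy of $X_r$.

If $\pi(z_m)\to r\in2^\omega$ and $\pi_r(z_m)\to x$, then $z_m\to(r,x)$. Indeed, for each $r'\ne r$ we eventually have $\pi_{r'}(z_m)=\pi_{r'}(r,x)$. It follows that $X$ is sequentially compact. It also follows that each point $(r,d_r(k))$ is the limit of a subsequence of $(r\restriction n)_n$, so $2^{<\omega}$ is dense. ∎

The second lemma can handle more than $\mathfrak c$ spaces.

**Lemma 3.2.** *Let $\kappa$ be regular and uncountable. Assume that either $\kappa<\mathfrak h$, or $\kappa=\mathfrak h$ and there is a tower of length $\kappa$. Let $T$ be a tree of height $\kappa$ with levels of size at most $\mathfrak c$, and let $\mathcal A_t$ be a tame family for each $t\in T$. For a cofinal branch $\ell$, put $\mathcal A_\ell=\bigcup_{t\in\ell}\mathcal A_t$.*

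*Then a single admissible space contains a closed copy of every $X(\mathcal A_\ell)$ that is sequentially compact.*

The hypothesis on $\kappa$ always holds for $\kappa=\omega_1$, because $\mathfrak t\le\mathfrak h$.

*Proof.* **Step 1: one compact space for each level.** Fix $\xi<\kappa$. For $t$ on level $\xi$, write $K_t=K(\mathcal A_t)$. Choose pairwise almost disjoint infinite sets $B_t\subseteq\omega$, and maps $d_t:B_t\to D(\mathcal A_t)$ taking every value in $D(\mathcal A_t)$ infinitely often.

Topologize $\omega\sqcup\bigsqcup_tK_t$ by making the integers isolated and taking as further basic sets
$$U\cup(d_t^{-1}[U]\setminus F),\qquad U\subseteq K_t\text{ clopen},\ F\text{ finite}.$$
This space is Hausdorff, locally compact and zero-dimensional, and $\omega$ is dense in it. Each $K_t\cup B_t$ is compact, open and sequentially compact.

Let $Z_\xi$ be the one-point compactification, with new point $*$ (isolated if the space was already compact). An injective sequence that meets each $K_t\cup B_t$ finitely often converges to $*$. So $Z_\xi$ is admissible.

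**Step 2: a small dense subspace of the product.** Put $Z=\prod_{\xi<\kappa}Z_\xi$. Let $\Sigma$ be the set of $z\in Z$ with $z(\xi)=*$ for all sufficiently large $\xi$. Since $\kappa\le\mathfrak h$, we have:

(†) If $\gamma<\kappa$ and $z_m(\xi)\to*$ for every $\xi\ge\gamma$, then a subsequence of $(z_m)$ converges to a point of $\Sigma$.

In particular, $\Sigma$ is sequentially compact.

We claim that $Z$ has a countable dense set $D$ whose sequential closure $S$ is sequentially compact. If $\kappa<\mathfrak h$, then $Z$ is separable and sequentially compact, so this is clear.

Otherwise, let $(R_\xi)_{\xi<\kappa}$ be a tower, and choose distinct $r_\xi\in2^\omega$. For $n\in\omega$ and $\sigma:2^n\to n\cup\{*\}$, define
$$z_{n,\sigma}(\xi)=\begin{cases}\sigma(r_\xi\restriction n)&\text{if }n\in R_\xi,\\ *&\text{otherwise.}\end{cases}$$
These points form a dense set $D$, because any finitely many $R_\xi$ have infinite intersection.

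For an injective sequence $(z_{n_m,\sigma_m})$ in $D$ we have $n_m\to\infty$. Choose $\gamma$ such that $n_m\notin R_\gamma$ for infinitely many $m$. Along these $m$, each coordinate $\xi\ge\gamma$ is eventually $*$. By (†), $D\cup\Sigma$ is sequentially compact, which proves the claim.

**Step 3: adding the branches.** The sets $K_\ell=\prod_{t\in\ell}K_t$ are closed in $Z$, pairwise disjoint, and disjoint from $\Sigma$. The map $x\mapsto(x\restriction\mathcal A_t)_{t\in\ell}$ embeds $X(\mathcal A_\ell)$ as a subspace $X_\ell$ of $K_\ell$.

Let $\Lambda$ be the set of cofinal branches $\ell$ such that $X_\ell$ is sequentially compact and $K_\ell\cap S=\emptyset$. Put
$$X=S\cup\Sigma\cup\bigcup_{\ell\in\Lambda}X_\ell.$$
Then $D$ is dense in $X$, and $X_\ell=X\cap K_\ell$ is closed in $X$ for $\ell\in\Lambda$.

To see that $X$ is sequentially compact, it suffices to consider points $z_m\in X_{\ell_m}$ with the $\ell_m$ distinct. These branches are pairwise disjoint from some level $\gamma<\kappa$ on. Hence $z_m(\xi)\to*$ for $\xi\ge\gamma$, and (†) applies.

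Finally, $|S|\le\mathfrak c$, so at most $\mathfrak c$ of the sequentially compact spaces $X_\ell$ have been left out. Add them using Lemma 3.1. ∎

## 4. A trichotomy for ultrafilters

A **scheme** is a pair $(g,E)$, where $g:\omega\to\omega$ and, for each $n$, $E(n)$ is a finite set of pairs $(a,b)\in\omega^2$ with $b\ge g(n)$. For a scheme, put
$$V_\alpha=\{n:\exists(a,b)\in E(n)\ \ a\le f_\alpha(b)\},$$
$$\mathcal A(g,E)=\{\{g=j\}:j\in\omega\}\cup\{V_\alpha:\alpha<\mathfrak b\}.$$
If $\alpha\le\beta$, then $V_\alpha\subseteq V_\beta\cup\{g\le j\}$ for some $j$.

A **ladder** is a sequence $L=(g_k,E_k)_{k\in\omega}$ of schemes such that $\mathcal B_L=\bigcup_k\mathcal A(g_k,E_k)$ is tame. There are at most $\mathfrak c$ schemes and ladders. Write $V^k_\alpha$ for the sets of the $k$-th scheme, and define
$$G(n)=\min_k\max(k,g_k(n)),\qquad N_\alpha(n)=\min\bigl(\{G(n)\}\cup\{k:n\in V^k_\alpha\}\bigr).$$
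Then
$$k<G(n)\implies g_k(n)\ge G(n),\tag{1}$$
$$\{G>j\}=\bigcap_{k\le j}\{g_k>j\},\qquad\{N_\alpha>j\}=\{G>j\}\setminus\bigcup_{k\le j}V^k_\alpha.\tag{2}$$
In particular, all level sets of $G$ and $N_\alpha$ belong to $\langle\mathcal B_L\rangle$.

Call $p\in\omega^*$ **unstable for $L$** if $G(p)=\infty$ and for every $\alpha<\mathfrak b$ there is $\beta>\alpha$ with $\{N_\alpha=N_\beta\}\notin p$. The next lemma shows that sequences, in contrast, stabilize.

**Lemma 4.1.** *Let $L$ be a ladder, and let $u_m\in\beta\omega$ satisfy $G(u_m)<\infty$ and $G(u_m)\to\infty$. There are $\alpha<\mathfrak b$ and an infinite $A\subseteq\omega$ such that, for every $\beta\ge\alpha$,*
$$N_\beta(u_m)=N_\alpha(u_m)\quad\text{for almost all }m\in A.$$
*If $\mathfrak b=\mathfrak c$, we may take $A=\omega$.*

*Proof.* For any $f\in\omega^\omega$, define $N_f$ like $N_\alpha$, using $f$ in place of $f_\alpha$. By (1), if $f\le f'$ on $[G(n),\infty)$, then $N_{f'}(n)\le N_f(n)$.

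Let $\nu_m$ be the least value of $N_f(u_m)$ as $f$ ranges over the functions $\max(f_\gamma,c)$, with $\gamma<\mathfrak b$ and $c\in\omega$. Since $\mathfrak b$ is regular and uncountable, we can enlarge the witnesses to obtain one $\gamma$ and constants $c_m$ such that $\max(f_\gamma,c_m)$ attains $\nu_m$ for each $m$.

By (U), choose $\alpha\ge\gamma$ such that $A=\{m:c_m\le f_\alpha(G(u_m))\}$ is infinite, and cofinite if $\mathfrak b=\mathfrak c$. Fix $\beta\ge\alpha$. For almost all $m\in A$ we have
$$f_\beta\ge\max(f_\gamma,f_\alpha)\ge\max(f_\gamma,c_m)\quad\text{on }[G(u_m),\infty).$$
For these $m$ we get $N_\beta(u_m)\le\nu_m$, and equality follows from minimality. This applies to $\beta=\alpha$ as well, which proves the lemma. ∎

**Theorem 4.2 (ZFC).** *Every $p\in\omega^*$ satisfies at least one of the following.*

- *(A) Some image $g_*p$ is a free P-point.*
- *(B) $p$ is unstable for some ladder.*
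- *(C) There are schemes $(g_\xi,E_\xi)_{\xi<\omega_1}$ such that $\bigcup_{\xi<\omega_1}\mathcal A(g_\xi,E_\xi)$ is tame and kills $p$.*

*Proof.* Assume that (A) and (B) fail.

Write $(g,E)\prec(g',E')$ if there is $j$ such that $g'(n)>j$ implies both $g'(n)\le g(n)$ and $E(n)\subseteq E'(n)$. This relation is transitive.

We construct a $\prec$-increasing sequence of schemes $(g_\xi,E_\xi)$. Denote their sets by $V^\xi_\alpha$. Put $\mathcal A_\xi=\mathcal A(g_\xi,E_\xi)$, and let $\mathcal A_{<\xi}$ and $\mathcal A_{\le\xi}$ be the corresponding unions. Because the sequence is increasing, for $\xi\le\eta$ and $\alpha\le\beta$ there is $j$ with
$$g_\eta\le\max(j,g_\xi),\qquad V^\xi_\alpha\subseteq V^\eta_\beta\cup\{g_\eta\le j\}.\tag{3}$$
We maintain three conditions.

- (i) No member of $\mathcal A_\xi$ belongs to $p$.
- (ii) For all $j$ and $\alpha$, the set $V^\xi_\alpha$ agrees on $\{g_\xi=j\}$ with a member of $\langle\mathcal A_{<\xi}\rangle$.
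- (iii) $\mathcal A_{\le\xi}$ is tame.

Condition (iii) follows from (ii) and the induction hypothesis. Indeed, $\mathcal A_{<\xi}$ is a countable union of tame families. So any sequence $(u_m)$ can be thinned so that it converges on $\mathcal A_{<\xi}$ and $g_\xi(u_m)$ is either a finite constant or tends to $\infty$. In the first case, (ii) gives convergence on $\mathcal A_\xi$. In the second case, the sets $\{m:V^\xi_\alpha\in u_m\}$ are $\subseteq^*$-increasing in $\alpha$. Passing to the first infinite one, if there is one, gives convergence on $\mathcal A_\xi$.

**The recursion.** Start with $g_0(n)=n$ and $E_0(n)=\emptyset$.

At a successor step, $q=(g_\xi)_*p$ is free and is not a P-point. Choose $h:\omega\to\omega$ that is neither constant nor finite-to-one on any member of $q$. Labelling each fibre by its least element, we may assume $h(i)\le i$. Put
$$g_{\xi+1}=h\circ g_\xi,\qquad E_{\xi+1}(n)=E_\xi(n)\cup\{(g_\xi(n),g_{\xi+1}(n))\}.$$
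This is a scheme $\prec$-above the preceding one, and
$$V^{\xi+1}_\alpha=V^\xi_\alpha\cup\{g_\xi\le f_\alpha\circ g_{\xi+1}\}.\tag{4}$$
The function $h$ is finite-to-one on $\{i:i\le f_\alpha(h(i))\}$, so this set is not in $q$. No fibre of $h$ is in $q$ either. This gives (i). The set $V^\xi_\alpha\cup\{g_\xi\le f_\alpha(j)\}$ witnesses (ii).

At a limit $\delta$, choose an increasing sequence $(\delta_k)$ cofinal in $\delta$. By (iii), the schemes $(g_{\delta_k},E_{\delta_k})$ form a ladder. By (i) and (2), its functions satisfy $G(p)=N_\alpha(p)=\infty$ for all $\alpha$. Since (B) fails, there is $\gamma$ with $\{N_\alpha=N_\gamma\}\in p$ for all $\alpha\ge\gamma$. Put
$$g_\delta=N_\gamma,\qquad E_\delta(n)=\bigcup_{k<g_\delta(n)}E_{\delta_k}(n).$$
By (1), this is a scheme, and it is $\prec$-above the $\delta_k$-th scheme with witness $j=k$. Moreover,
$$V^\delta_\alpha=\{N_\alpha<N_\gamma\}.$$
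This set is not in $p$ when $\alpha\ge\gamma$. Since $g_\delta(p)=\infty$, (3) shows that it is not in $p$ for smaller $\alpha$ either. Thus (i) holds. The set $\bigcup_{k<j}V^{\delta_k}_\alpha$ witnesses (ii).

This completes the recursion. Let $\mathcal A=\bigcup_{\xi<\omega_1}\mathcal A_\xi$.

**The family $\mathcal A$ is tame.** Let $(u_m)$ be a sequence in $\beta\omega$.

Suppose first that, for some $\xi$, the value $g_\xi(u_m)$ is a finite constant along a subsequence. By (iii), thin this subsequence to converge on $\mathcal A_{\le\xi}$. We show by induction on $\eta\ge\xi$ that, with no further thinning, $g_\eta(u_m)$ is eventually a finite constant and the sequence converges on $\mathcal A_{\le\eta}$.

By (ii), only the first assertion needs checking. At a successor it holds because $g_{\eta+1}$ is a function of $g_\eta$. At a limit $\eta$, the values $g_\eta(u_m)$ are bounded by (3). They converge because, by (2), the level sets of $g_\eta$ lie in $\langle\mathcal A_{<\eta}\rangle$.

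In the remaining case, $g_\xi(u_m)\to\infty$ for every $\xi$. Put $M^\xi_\alpha=\{m:V^\xi_\alpha\in u_m\}$. By (3),
$$M^\xi_\alpha\subseteq^*M^\eta_\beta\quad\text{whenever }\xi\le\eta\text{ and }\alpha\le\beta.$$
If no subsequence converges on $\mathcal A$, we can define $A_0=\omega$ and $A_{i+1}=A_i\cap M^{\xi_i}_{\alpha_i}$, where $M^{\xi_i}_{\alpha_i}$ splits $A_i$. As in any infinite sequence of pairs of ordinals, there are $i<l$ with $\xi_i\le\xi_l$ and $\alpha_i\le\alpha_l$. Then
$$A_l\subseteq M^{\xi_i}_{\alpha_i}\subseteq^*M^{\xi_l}_{\alpha_l},$$
which is impossible because the last set splits $A_l$.

**The family $\mathcal A$ kills $p$.** By (i), $p|\mathcal A$ is the zero function $\mathbf 0$. Since $\mathcal N\subseteq\mathcal A_0$, we have $\mathbf 0\notin D(\mathcal A)$. By tameness, it suffices to show that no sequence of nonzero points $u_m|\mathcal A$ converges to $\mathbf 0$. Suppose one does. After thinning, there are two cases.

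*Case 1: $g_\xi(u_m)=\infty$ for all $m$ and $\xi$.* Each $u_m$ then contains some $V^{\xi_m}_{\alpha_m}$. Choose $\eta<\omega_1$ above all $\xi_m$, and $\beta<\mathfrak b$ above all $\alpha_m$. By (3), every $u_m$ contains $V^\eta_\beta$, a contradiction.

*Case 2: for each $m$, some $g_\xi(u_m)$ is finite.* By (3), there is one $\xi$ such that all $a_m=g_\xi(u_m)$ and $b_m=g_{\xi+1}(u_m)$ are finite. Convergence to $\mathbf 0$ gives $b_m\to\infty$. By (U) and (4), some $V^{\xi+1}_\alpha$ belongs to infinitely many $u_m$, again a contradiction. ∎

**Proposition 4.3.** *Assume $\mathfrak b\le\mathfrak s$. If $p$ is unstable for a ladder $L$, then $p$ is killed by a family of the form $\mathcal B_L\cup\{W_\alpha:\alpha<\mathfrak b\}$.*

*Proof.* For each $\alpha$, choose $\alpha'>\alpha$ with $W_\alpha=\{N_\alpha=N_{\alpha'}\}\notin p$. Let $\mathcal A$ be the resulting family, and put
$$Y=\{u|\mathcal A:\ G(u)<\infty,\text{ or }W_\beta\in u\text{ for all sufficiently large }\beta\}.$$
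The defining condition depends only on $u|\mathcal A$. So $Y$ contains $D(\mathcal A)$ and omits $p|\mathcal A$. We show that $Y$ is sequentially compact.

Let $u_m|\mathcal A\in Y$. Thin the sequence so that it converges on $\mathcal B_L$, and so that $G(u_m)$ is a finite constant, or is finite and tends to $\infty$, or is always $\infty$.

If $G(u_m)=j$ for all $m$, the sequence converges in $Y$, because each $W_\beta\cap\{G=j\}$ lies in $\langle\mathcal B_L\rangle$.

In the other two cases there are a subsequence and an $\alpha<\mathfrak b$ such that each $W_\beta$ with $\beta\ge\alpha$ belongs to almost all $u_m$. This follows from Lemma 4.1 in the second case, and from $\operatorname{cf}(\mathfrak b)>\omega$ in the third. Since $|\alpha|<\mathfrak s$, a further subsequence converges on $\{W_\beta:\beta<\alpha\}$. It converges on $\mathcal A$ to a point of $Y$. ∎

## 5. Proof of case (b)

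We first define a space in ZFC. Let $\mathscr K$ consist of all countable subfamilies of $\mathcal P(\omega)$, all tame families $\mathcal A(g,E)$, and all families $\mathcal B_L$. These are $\mathfrak c$ many tame families.

Apply Lemma 3.2 with $\kappa=\omega_1$ to the tree of sequences from $\mathscr K$ of countable successor length, where $\mathcal A_t$ is the last term of $t$. We obtain an admissible space $X_0$ with the following property:

> $X_0$ is not $p$-compact whenever $p$ is killed by a union of $\omega_1$ members of $\mathscr K$.

In particular, $X_0$ is not $p$-compact for any $p$ satisfying (C).

Now assume $\mathfrak b=\mathfrak s=\omega_1$. If $p$ satisfies (B), Proposition 4.3 shows that $X_0$ is not $p$-compact. If $p$ satisfies (A), its P-point image $q$ contains a tower of length $\omega_1$. By Lemma 2.1, $X_0$ is not $q$-compact, and hence not $p$-compact. By Theorem 4.2, $X_0$ proves case (b). ∎

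## 6. Proof of case (a)

Throughout this section assume $\mathfrak b=\mathfrak c$. Since $X_0$ handles alternative (C), it suffices by Lemma 3.1 to handle (A) and (B) with $\mathfrak c$ many admissible spaces.

Suppose that $\omega\subseteq Y\subseteq\mathfrak c$, and that each $y\in Y\setminus\omega$ is assigned a countably infinite set $d_y\subseteq Y\cap y$. Define filters $\mathcal F_y$ on $\omega$ recursively. For $n\in\omega$, let $\mathcal F_n$ be the principal ultrafilter at $n$. For $y\notin\omega$, let
$$\mathcal F_y=\{A\subseteq\omega:A\in\mathcal F_z\text{ for almost all }z\in d_y\}.$$
By induction, $\mathcal F_y$ contains all cofinite sets when $y\notin\omega$.

The next lemma gives a zero-dimensional variant of the iterated $\Psi$-spaces of [9]. It uses domination as in [5], and a Cantor scheme counting argument of the kind used in [12].

**Lemma 6.1.** *For every tame $\mathcal B$, there are $Y$ and $(d_y)$ as above, and an admissible topology on $Y$, such that:*

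1. *each $\mathcal F_y$ contains $B$ or $\omega\setminus B$, for every $B\in\langle\mathcal B\rangle$;*
2. *if $y$ is a $p$-limit of the sequence $(n)_{n\in\omega}$, then $\mathcal F_y\subseteq p$.*

*Proof.* We build increasing sets $Y_i\subseteq\omega+i$ for $i<\mathfrak c$, starting with $Y_0=\omega$ and taking unions at limits. At stage $i$ we also introduce a set $O_i$, with characteristic function $\chi_i$. Each point created later is assigned to $O_i$ or its complement when it is created, and assignments never change.

Besides assertion 1, we maintain these conditions.

- (I) The sets $d_y$ are pairwise almost disjoint.
- (II) For every $j$ and every $y\notin\omega$, we have $\chi_j(z)=\chi_j(y)$ for almost all $z\in d_y$.
- (III) For every $j$, there is a countable compact $C_j\subseteq2^j$, fixed at stage $j$, that contains $\pi_j(z):=(\chi_l(z))_{l<j}$ for all $z\in O_j$.

**Claim.** *At stage $i<\mathfrak c$, every countably infinite $A\subseteq Y_i$ has an infinite subset that is not split by any $O_j$ with $j<i$.*

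Suppose not. Put $A_\emptyset=A$. For $s\in2^{<\omega}$, let $j_s$ be least such that $O_{j_s}$ splits $A_s$, and put
$$A_{s^\frown1}=A_s\cap O_{j_s},\qquad A_{s^\frown0}=A_s\setminus O_{j_s}.$$
For $r\in2^\omega$, choose an infinite pseudointersection $A_r\subseteq A$ of the sets $A_{r\restriction n}$, and choose $j_r<i$ such that $O_{j_r}$ splits $A_r$. By minimality, $j_r>j_{r\restriction n}$ for every $n$.

Let $x_r\in C_{j_r}$ be a cluster point of the sequence $(\pi_{j_r}(z):z\in A_r\cap O_{j_r})$. Then $x_r(j_{r\restriction n})=r(n)$ for all $n$. Hence $r\mapsto(j_r,x_r)$ is injective. But by (III) there are at most $|i|\cdot\aleph_0<\mathfrak c$ such pairs. This proves the claim.

Call a set $U$ *full* if $d_z\subseteq^*U$ for every $z\in U\setminus\omega$. List in order type $\mathfrak c$, each cofinally often, all countably infinite sets $A\subseteq\mathfrak c$ and all pairs $(y,U)$ with $y\in U\subseteq\mathfrak c$ and $U$ countable. At stage $i$ we treat the $i$-th item as follows. Unless otherwise specified, no point is added and $O_i=C_i=\emptyset$.

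*The item is a set $A\subseteq Y_i$ that is almost disjoint from every existing $d_y$.* Choose ultrafilters $u_z\supseteq\mathcal F_z$ for $z\in A$. By the claim and tameness, there is an infinite $d\subseteq A$ such that no $O_j$ splits $d$ and $(u_z)_{z\in d}$ converges on $\mathcal B$. Add the point $y=\omega+i$ with $d_y=d$, and define each $\chi_j(y)$ by (II). Assertion 1 and condition (I) persist. So does (III), because each $C_j$ is closed.

*The item is a pair $(y,U)$ with $U\subseteq Y_i$ full.* Fix $z\in U\setminus\omega$. For $w\ne z$, the set $d_z\cap d_w$ is finite. For $j<i$, the set $\{x\in d_z:\chi_j(x)\ne\chi_j(z)\}$ is finite. There are only countably many $z$, and fewer than $\mathfrak b$ indices $w$ and $j$. We can therefore choose pairwise disjoint sets $e_z\subseteq d_z\cap U$, each cofinite in $d_z$, such that:

- each existing $d_w$ meets only finitely many $e_z$;
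- for each $j<i$, only finitely many pairs $(z,x)$ with $x\in e_z$ satisfy $\chi_j(x)\ne\chi_j(z)$.

Let $O_i\subseteq U$ be the smallest set that contains $y$ and includes $e_z$ for every $z\in O_i\setminus\omega$. If $w\in O_i\setminus\omega$, then $d_w\subseteq^*O_i$. If $w\notin O_i\cup\omega$, then $d_w\cap O_i$ is finite, by the first property and (I). This gives (II).

Regard $O_i$ as a tree with root $y$, in which $e_z$ is the set of immediate successors of $z$. It has no infinite branch. A *cone* consists of a node and all its descendants. Topologize $O_i$ by declaring the cones clopen. This topology is compact, because every ultrafilter contains a smallest cone and converges to the root of that cone.

Each $\chi_j$ with $j<i$ changes value across only finitely many edges of the tree. So $O_j\cap O_i$ is a finite Boolean combination of cones. Thus $\pi_i$ is continuous on $O_i$, and $C_i=\pi_i[O_i]$ is countable and compact. This gives (III).

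Finally, put $Y=\bigcup_iY_i$, with the topology generated by the final sets $O_j$ and their complements.

If $y<y'$ are in $Y$, there is a countable full $U$ with $y\in U\subseteq y+1$. Treating $(y,U)$ after $y'$ has been created separates $y$ from $y'$. So $Y$ is Hausdorff and zero-dimensional.

By (II), each $d_y$ converges to $y$, and hence $\omega$ is dense. Every countably infinite subset of $Y$ meets some $d_y$ in an infinite set, so $Y$ is sequentially compact.

For assertion 2, let $A\in\mathcal F_y$. The set $\{z:A\in\mathcal F_z\}$ is full, so it has a countable full subset $U$ containing $y$. Treating $(y,U)$ produces a neighbourhood $O_i$ of $y$ with $O_i\cap\omega\subseteq A$. If $y$ is the $p$-limit of $(n)_{n\in\omega}$, it follows that $A\in p$. ∎

**Lemma 6.2.** *For each ladder $L$, there is an admissible space that is not $p$-compact for any $p$ unstable for $L$.*

*Proof.* Apply Lemma 6.1 to $\mathcal B_L$. It suffices to show that every $y\in Y$ has one of the following properties, since each prevents $\mathcal F_y\subseteq p$ for unstable $p$.

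- (P) $\{G=j\}\in\mathcal F_y$ for some $j$.
- (Q) For some $\alpha$, we have $\{N_\beta=N_{\beta'}\}\in\mathcal F_y$ for all $\beta,\beta'\ge\alpha$.

We use induction on $y$. Integers satisfy (P). Suppose $y$ does not satisfy (P). By Lemma 6.1(1), $\{G>j\}\in\mathcal F_y$ for every $j$. Let $d$ be the set of $z\in d_y$ that satisfy (P).

If $d$ is infinite, choose ultrafilters $u_z\supseteq\mathcal F_z$ for $z\in d$. The values $G(u_z)$ are finite and tend to $\infty$. Also, $u_z$ and $\mathcal F_z$ contain the same level sets of each $N_\beta$. So Lemma 4.1 gives an $\alpha$ such that, for all $\beta,\beta'\ge\alpha$, the set $\{N_\beta=N_{\beta'}\}$ belongs to $\mathcal F_z$ for almost all $z\in d$. If $d$ is finite, this holds trivially.

The countably many points of $d_y\setminus d$ satisfy (Q). Increasing $\alpha$ above their witnesses gives (Q) for $y$. ∎

**Lemma 6.3.** *For each maximal almost disjoint family $\mathcal M$, there is an admissible space that is not $q$-compact for any P-point $q$ with $q\cap\mathcal M=\emptyset$.*

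*Proof.* First, $\mathcal M$ is tame. Given $(u_m)$, we may assume that no principal ultrafilter occurs infinitely often. If some $M\in\mathcal M$ belongs to infinitely many $u_m$, these $u_m$ converge on $\mathcal M$. Otherwise the whole sequence does.

Apply Lemma 6.1 to $\mathcal M$. We show by induction that $\mathcal F_y\not\subseteq q$. This is clear for $y\in\omega$, so let $y\notin\omega$.

If $d_y\cap\omega$ is infinite, it has infinite intersection with some $M\in\mathcal M$. Then $\omega\setminus M\notin\mathcal F_y$, so $M\in\mathcal F_y\setminus q$.

Otherwise, choose $A_z\in\mathcal F_z\setminus q$ for each $z\in d_y\setminus\omega$. Since $q$ is a P-point, some $A\notin q$ almost contains every $A_z$. Then $A\in\mathcal F_z$ for all these $z$, and so $A\in\mathcal F_y\setminus q$. ∎

We now finish the proof of case (a). By Balcar, Pelant and Simon [1], there are maximal almost disjoint families $(\mathcal M_\xi)_{\xi<\mathfrak h}$ such that:

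- for $\xi<\eta$, each member of $\mathcal M_\eta$ is almost contained in a member of $\mathcal M_\xi$;
- every infinite subset of $\omega$ has infinite intersection with two members of some $\mathcal M_\xi$.

Lemma 6.3 gives $\mathfrak h$ admissible spaces that handle all P-points missing some $\mathcal M_\xi$.

A free ultrafilter that meets every $\mathcal M_\xi$ contains a tower of length $\mathfrak h$, given by a cofinal branch of the tree $\{(\xi,M):M\in\mathcal M_\xi\}$. If such an ultrafilter exists, Lemma 3.2 therefore applies with $\kappa=\mathfrak h$ and $\mathcal A_{(\xi,M)}=\{M\}\cup\mathcal N$. By Lemma 2.1, the resulting admissible space handles all these ultrafilters at once.

We have now handled every P-point, and hence every $p$ satisfying (A). The at most $\mathfrak c$ spaces from Lemma 6.2 handle (B), and $X_0$ handles (C). Lemma 3.1 combines all these spaces into the required one. ∎

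## 7. Proof of case (c)

Assume (c). Call $p\in\omega^*$ *cofinal* if, for every $r\in\omega^\omega$, we have $\{r\le f_\alpha\}\in p$ for some $\alpha$. The same then holds for all larger $\alpha$.

If $p$ is not cofinal, there is $r$ such that $\{f_\alpha<r\}\in p$ for every $\alpha$. By (U), these sets form a tower. There are at most $\mathfrak c$ towers of this form. So, by Lemma 2.1, at most $\mathfrak c$ admissible spaces handle all ultrafilters that are not cofinal.

**Lemma 7.1.** *For every cofinal $p$, some admissible space is not $p$-compact.*

*Proof.* We may assume that no family of size less than $\mathfrak s$ kills $p$.

**Step 1.** *For every $F\subseteq p$ with $|F|<\mathfrak s$, there is $r\in\omega^\omega$ such that each $B\in F$ meets $[n,r(n)]$ for almost all $n$.*

The family $\mathcal A=F\cup\mathcal N$ is tame and does not kill $p$. Hence $p|\mathcal A\in X(\mathcal A)$. Let $H$ be the set of $x\in K(\mathcal A)$ for which some $r$ has the stated property for all $B\in F$ with $x(B)=1$.

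The set $H$ is sequentially closed, since countably many witnesses have a common $\le^*$-bound. If the traces of integers $n_0<n_1<\cdots$ converge, their limit is in $H$, with witness $r(n)=\min\{n_m:n_m\ge n\}$. So $D(\mathcal A)\cup H$ is sequentially closed, and it contains $X(\mathcal A)$. Since $p|\mathcal A\notin D(\mathcal A)$, we get $p|\mathcal A\in H$. This proves Step 1.

For each $\alpha<\mathfrak b$, a sufficiently coarse interval partition gives a nondecreasing surjection $\varphi_\alpha:\omega\to\omega$ with
$$\varphi_\alpha(f_\alpha(n))\le\varphi_\alpha(n)+1\quad\text{for all }n.$$
Put $q_\alpha=(\varphi_\alpha)_*p$. This is a free ultrafilter.

**Step 2.** *For each ordinal $\lambda<\mathfrak s$, the following holds for all sufficiently large $\alpha$: every subfamily of $q_\alpha$ of size at most $|\lambda|$ has a pseudointersection in $q_\alpha$.*

Suppose that there are counterexamples $F_\alpha\subseteq q_\alpha$ for all $\alpha$ in a cofinal set $I\subseteq\mathfrak b$. Let $P_\alpha$ be the set of even numbers or the set of odd numbers, whichever is in $q_\alpha$. We may assume that all members of $F_\alpha$ are subsets of $P_\alpha$.

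Apply Step 1 to $\{\varphi_\alpha^{-1}[B]:\alpha\in I,\ B\in F_\alpha\}$, which has size at most $\mathfrak b\cdot|\lambda|<\mathfrak s$. Let $r$ be the resulting function. Since $p$ is cofinal, there is $\alpha\in I$ with
$$C=\{r\le f_\alpha\}\cap\varphi_\alpha^{-1}[P_\alpha]\in p.$$
Fix $B\in F_\alpha$. For almost all $n\in C$, the set $\varphi_\alpha^{-1}[B]$ meets $[n,f_\alpha(n)]$. Thus $B$ contains $\varphi_\alpha(n)$ or $\varphi_\alpha(n)+1$, and the second number has the wrong parity. So $\varphi_\alpha[C]\subseteq^*B$. Since $\varphi_\alpha[C]\in q_\alpha$, this contradicts the choice of $F_\alpha$.

**Step 3.** Taking $\lambda=\mathfrak b$ in Step 2 produces a $P_{\mathfrak b^+}$-point. Hypothesis (c) therefore gives $\operatorname{cf}(\mathfrak s)\ne\mathfrak b$.

The least threshold in Step 2 is a nondecreasing function from $\mathfrak s$ to $\mathfrak b$. Since the cofinalities differ, this function is bounded. Hence some $q_\alpha$ is a $P_{\mathfrak s}$-point. By Lemma 2.1, some admissible space is not $q_\alpha$-compact, and therefore not $p$-compact. ∎

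We now have, for every $q\in\omega^*$, an admissible space $X_q$ that is not $q$-compact. To reduce their number, we use the following theorem of Blass and Mildenberger [3, Theorem 9 in the arXiv version].

> If the ultrapowers $\omega^\omega/p$ and $\omega^\omega/p'$ both have cofinality less than $\mathfrak s$, then $p$ and $p'$ have a common finite-to-one image.

Since $\mathfrak b<\mathfrak s$, this applies to any two cofinal ultrafilters. If there is a cofinal ultrafilter $p_0$, it follows that the spaces $X_q$, where $q$ ranges over the at most $\mathfrak c$ finite-to-one images of $p_0$, handle every cofinal ultrafilter. Combine these with the tower spaces from the beginning of this section, using Lemma 3.1. This proves case (c) and completes the proof of the Main Theorem. ∎

## 8. The remaining cases

Suppose that all powers of every separable, regular, sequentially compact space are countably compact. By the Main Theorem, $\mathfrak c\ge\aleph_3$ and $\mathfrak b<\mathfrak c$, and one of the following holds:

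- $\mathfrak s\le\mathfrak b$ and $\mathfrak b>\omega_1$;
- $\mathfrak s$ is singular of cofinality $\mathfrak b$, and there is a $P_{\mathfrak b^+}$-point.

Whether a counterexample always exists in these cases remains open.
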